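\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{algorithm}[definition]{Algorithm}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\mm}{mm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title{Quasi-Optimality and Adaptive Resolution of the Moment Measure Problem}
\author{Claude}
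\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The moment measure problem asks for a convex function $\psi$ whose gradient pushes $e^{-\psi}dx$ forward to a given measure on $\RR^d$. The semidiscrete method replaces that measure by $N$ Dirac masses. We prove that, when the masses are obtained by lumping, the error of the method in the maximum norm is bounded, up to logarithms, by the linear interpolation error of the Legendre transform of the solution. Neither regularity of the solution nor shape regularity of the mesh is needed. We deduce an adaptive choice of the masses that converges at the optimal rate $N^{-2/d}$, up to logarithms, for every admissible measure with compact support. The stability estimate of Bonnet and Rubinstein gives $N^{-1/(2d)}$, in a weaker norm. Our error bound also holds for semidiscrete optimal transport from a log-concave source.
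\end{abstract}

\tableofcontents

\section{Introduction}

For a convex function $\psi$ on $\RR^d$, write
\[
\mm(\psi):=(\nabla\psi)_\#(e^{-\psi(x)}\,dx).
\]
Solving $\mm(\psi)=\mu$ for $\psi$ is the \emph{moment measure problem} (MMP). When $\mu$ is uniform on a polytope, or has an exponential density there, this is the equation for toric K\"ahler--Einstein metrics or K\"ahler--Ricci solitons \cite{WZ,BB}. Cordero-Erausquin and Klartag \cite{CK} showed that it has an essentially continuous solution, unique up to translation, exactly when $\mu$ is centered and not supported on a hyperplane.

Bonnet and Rubinstein \cite{BR} solve the MMP numerically by replacing $\mu$ with a measure $\nu$ carried by $N$ points. Their stability theorem bounds the $L^1$ error on the density $e^{-\psi}$ by $W_1(\mu,\nu)^{1/2}$, up to a logarithm. For a measure with a density this guarantees at best the rate $N^{-1/(2d)}$. Their planar experiments do much better. The error in the \emph{maximum} norm is of order $N^{-1/2}$ on uniform meshes, and of order $N^{-1}$ on a mesh built from the exact solution. They leave open both the justification of such rates and the possibility of choosing $\nu$ adaptively when the solution is unknown.

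This article has two goals: (i) to determine the accuracy of the method in the maximum norm, and (ii) to reach the best possible rate without knowing the solution. Stability in a Wasserstein distance cannot give that rate, since even a Lipschitz estimate would stop at $N^{-1/d}$. We use the structure of the discretization instead.

\paragraph{Notation.}
Balls $B_R=B(0,R)$ are closed. Let $\cP(r,R)$ be the set of centered probability measures $\mu$ on $B_R$ such that $\int|\ip wy|\,d\mu(y)\ge r>0$ for all unit vectors $w$. For such $\mu$ the solution of the MMP is finite and $R$-Lipschitz on $\RR^d$. We denote by $\psi_\mu$ the translate with $\int xe^{-\psi_\mu}dx=0$, and by $\varphi_\mu$ its Legendre transform. The constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $d,r,R$ unless stated otherwise.

\subsection{Quasi-optimality for the MMP}

\begin{definition}\label{def:lumping}
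A \emph{lumping} of a probability measure $\mu$ consists of distinct nodes $y_1,\dots,y_N\in\RR^d$ and Borel functions $\pi_i\ge0$ such that $\nu_i:=\int\pi_i\,d\mu>0$ and
\[
\sum_i\pi_i(y)=1,\qquad \sum_i\pi_i(y)\,y_i=y\qquad\text{for $\mu$-a.e. }y .
\]
We associate with it
\[
\nu:=\sum_i\nu_i\delta_{y_i},\qquad \nu_{\min}:=\min_i\nu_i,\qquad
\kappa:=\max_i\frac{\mu(\pi_i>0)}{\nu_i},\qquad \Pi\varphi:=\sum_i\varphi(y_i)\,\pi_i .
\]
We call $\nu$ the \emph{lumped measure} and $\kappa\ge1$ the \emph{overlap}.
\end{definition}

The model case is that of the hat functions of a triangulation, as in \cite[test cases 3--5]{BR}. Then $\Pi$ is piecewise linear interpolation. By Jensen's inequality, $\nu\in\cP(r,R)$ whenever $\mu\in\cP(r,R)$ and the nodes lie in $B_R$.

\begin{theorem}\label{thm:main}
Let $\mu\in\cP(r,R)$, and consider a lumping of $\mu$ with nodes in $B_R$. If $0<\eps\le1$ and $\Pi\varphi_\mu-\varphi_\mu\le\eps$ holds $\mu$-a.e., then
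\begin{equation}\label{eq:main}
\|\psi_\mu-\psi_\nu\|_{L^\infty(\RR^d)}\lesssim\kappa\,\eps\,\log^4\frac{2}{\eps\,\nu_{\min}} .
\end{equation}
\end{theorem}

This is an analogue of C\'ea's lemma in the maximum norm.
\begin{itemize}
\item Suppose that $\mu$ has a density between $\Lambda^{-1}$ and $\Lambda$ on a polytope. For the hat functions of \emph{any} triangulation, $\kappa\le(d+1)\Lambda^2$. The triangulation then affects \eqref{eq:main} only through $\eps$ and the logarithm of the smallest volume of a simplex.
\item For the best triangulation of the given nodes, \eqref{eq:main} is optimal up to the logarithm among all maxima of affine functions with slopes $y_i$ (Remark~\ref{rem:lower}).
\item The theorem yields, up to logarithms, the maximum norm rates observed in test cases 3--5 of \cite{BR} (Section~\ref{sec:tests}).
\end{itemize}

Theorem~\ref{thm:main} rests on the corresponding statement for optimal transport, which is of independent interest. In it, $\psi^*(y):=\max_{x\in K}(\ip xy-\psi(x))$.

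\begin{theorem}\label{thm:ot}
Let $\rho$ be a log-concave probability density whose support is a convex body $K$. Let $\psi$ be convex and Lipschitz on $K$. Consider a lumping of $\mu:=(\nabla\psi)_\#\rho$ with nodes in $B_R$, and let $\chi$ be a Brenier potential from $\rho$ to the lumped measure. Suppose that $\eps>0$ and $\lambda\ge1$ satisfy
\[
\Pi\psi^*-\psi^*\le\eps\quad\mu\text{-a.e.},\qquad \rho\big(B(x,\eps/(2R))\big)\ge e^{-\lambda}\quad\text{for all }x\in K .
\]
Then $\osc_K(\chi-\psi)\le C\eps\lambda(\kappa+\lambda^2)$, where $C$ is an absolute constant.
\end{theorem}

The proof treats the two extrema of $\chi-\psi$ differently.
\begin{itemize}
\item The minimum is close to the median (Proposition~\ref{prop:onesided}). This follows from displacement convexity, applied in the direction of the solution of an obstacle problem.
\item To control the maximum, we lump only the part of $\mu$ that feeds the nodes with a large error. A comparison principle relates this partially lumped problem to the original one, and an entropy estimate shows that the error for the former is rarely large.
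\end{itemize}

\subsection{Adaptive resolution}

Since Theorem~\ref{thm:main} is an estimate in the maximum norm, an approximate solution carries enough information to build the next mesh. This leads to Algorithm~\ref{algo}, which accesses $\mu$ only through the masses and barycenters of finitely many sets.

\begin{theorem}\label{thm:adaptive}
Let $\mu\in\cP(r,R)$, $0<\delta\le1/2$, and $\ell:=\log(1/\delta)$. Algorithm~\ref{algo} solves $O(\ell)$ semidiscrete MMPs, each with at most
\[
N\lesssim\delta^{-d/2}\,\ell^{11d/2}
\]
atoms, and returns a function $\psi_\nu$ such that
\[
\|\psi_\mu-\psi_\nu\|_{L^\infty(B_\ell)}+\|e^{-\psi_\mu}-e^{-\psi_\nu}\|_{L^\infty(\RR^d)}+\|e^{-\psi_\mu}-e^{-\psi_\nu}\|_{L^1(\RR^d)}\lesssim\delta .
\]
\end{theorem}

With a budget of $N$ atoms, the error is thus $O(N^{-2/d}\log^{11}N)$. The measure $\mu$ may be singular, and its support is an arbitrary compact set. The exponent $2/d$ cannot be improved. Indeed, if $\psi_\mu$ is strongly convex on a ball, then a maximum of $N$ affine functions is affine on some segment of length $\gtrsim N^{-1/d}$ in that ball, and its error there is at least a constant times $N^{-2/d}$.

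We do not claim that the powers of the logarithms are optimal. Also, Theorem~\ref{thm:adaptive} bounds the number and the size of the discrete problems, and not the cost of the Newton method used in \cite{BR} to solve each of them.

\subsection{Relation to other work}

Quantitative stability for the MMP is due to Bonnet--Rubinstein \cite{BR} and Machado--Ramos \cite{MR}. Both use the sharp stability of the Pr\'ekopa--Leindler inequality of Figalli--van Hintum--Tiba \cite{FHT}, which also enters Section~\ref{sec:mmp} through \cite{BR}. Han--Zhu \cite{HZ} obtain Lipschitz stability in $W_2$ when the solutions are strongly convex.

In semidiscrete optimal transport, Berman \cite{Ber} proved general convergence rates in $H^1$. Brenier potentials from a log-concave source on a convex body are Lipschitz in $L^2$ with respect to $W_2$ \cite{OAI,LM}; the argument of \cite{OAI} also uses displacement concavity. These are first-order estimates. The closest second-order result that we know is due to Gonz\'alez-Sanz--Mordant--Sheng \cite{GMS}. They obtain the rate $N^{-2/d}$ in $L^1$, up to logarithms, for empirical measures in dimension $d\ge4$, assuming that the exact potential is $C^{3,\alpha}$ and strongly convex.

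For the Dirichlet problem, Nochetto--Zhang \cite{NZ} proved pointwise rates for the Oliker--Prussner scheme on translation-invariant grids. The survey \cite{NSZ} lists the case of unstructured grids as open. Theorem~\ref{thm:ot} treats that case for the second boundary value problem. The use of the Brunn--Minkowski inequality on individual cells, as in Proposition~\ref{prop:weights}, goes back to \cite{NZ}.

Splitting a measure while preserving barycenters is the dual quantization of Pag\`es--Wilbertz \cite{PW}. Lemma~\ref{lem:displacement} is a form of McCann's displacement convexity \cite{McC}, and Lemma~\ref{lem:obstacle} is a relative of the obstacle problems of Caffarelli--McCann \cite{CM}. Our meshes are inspired by polytopal approximation of convex bodies \cite{Dud,AFM}, and are built with the entropic barrier of Bubeck--Eldan \cite{BE}.

\subsection{Outline}

Section~\ref{sec:ot} proves Theorem~\ref{thm:ot}. In Section~\ref{sec:mmp} we transfer it to the MMP and obtain Theorem~\ref{thm:main}. Section~\ref{sec:adaptive} describes the algorithm and proves Theorem~\ref{thm:adaptive}. Section~\ref{sec:tests} compares the results with the experiments of \cite{BR}.

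\section{Martingale perturbations in optimal transport}\label{sec:ot}

After fixing the setting, we prove a convexity estimate in Subsection~\ref{ss:convexity} and construct test functions for it in Subsection~\ref{ss:obstacle}. These give a one-sided bound in Subsection~\ref{ss:onesided}, which is upgraded to Theorem~\ref{thm:ot} in Subsection~\ref{ss:proofot}.

\subsection{Setting}

Throughout this section, $K$, $\rho$ and $\psi$ are as in Theorem~\ref{thm:ot}, and we identify $\rho$ with the measure $\rho\,dx$. A \emph{potential} is a Lipschitz convex function on $K$. For a potential $\omega$, set
\[
\omega^*(y):=\max_{x\in K}(\ip xy-\omega(x)),\qquad D_\omega(x,y):=\omega(x)+\omega^*(y)-\ip xy\ge0 .
\]
The function $D_\omega$ is convex in $y$. For a.e.\ $x$, it vanishes exactly at $y=\nabla\omega(x)$. Any two potentials satisfy
\begin{equation}\label{eq:identity}
\omega_1^*(y)-\omega_2^*(y)=\omega_2(x)-\omega_1(x)+D_{\omega_1}(x,y)-D_{\omega_2}(x,y),\qquad x\in K,\ y\in\RR^d .
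\end{equation}

By Brenier's theorem, every compactly supported probability measure $\nu$ equals $(\nabla\chi)_\#\rho$ for a potential $\chi$, unique up to a constant. Once normalized, $\chi$ depends continuously on $\nu$ in the uniform norm, for weak convergence of measures with supports in a fixed ball. If $\nu$ is absolutely continuous, then $\nabla\chi^*$ is the a.e.\ inverse of $\nabla\chi$.

A \emph{spread} is a pair of random vectors $(X,Y)$ such that $X$ has law $\rho$, $Y$ is bounded, and $\EE[Y\mid X]=\nabla\psi(X)$. Its \emph{gap} is the function $e\ge0$ given by
\[
e(X):=\EE[D_\psi(X,Y)\mid X]=\EE[\psi^*(Y)\mid X]-\psi^*(\nabla\psi(X)).
\]
Given a spread, we write $\nu$ for the law of $Y$ and $\chi$ for its potential, normalized so that
\[
v:=\chi-\psi\quad\text{satisfies}\quad\min_Kv=0 .
\]
We also write $T:=\nabla\chi$. Note that $Y$ and $T(X)$ have the same law.

\subsection{Convexity estimate}\label{ss:convexity}

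In this subsection and the next, $\nu$ is absolutely continuous.

\begin{lemma}\label{lem:displacement}
Let $\omega$ be a potential with $(\nabla\omega)_\#\rho=h\nu$, where $h$ lies between two positive constants. Let $S:=\nabla\omega^*\circ T$. Then every Lipschitz function $\zeta\ge0$ on $K$ satisfies
\[
\int\zeta\,\log h(T)\,d\rho\le-\int\ip{\nabla\zeta(x)}{S(x)-x}\,d\rho(x).
\]
\end{lemma}

\begin{proof}
Let $f$ be the density of $\nu$. By \cite[Theorem~4.4]{McC}, the equations
\[
\rho(\nabla\chi^*)\det\nabla^2\chi^*=f,\qquad \rho(\nabla\omega^*)\det\nabla^2\omega^*=hf
\]
hold $\nu$-a.e., with Hessians in the sense of Alexandrov. Let $\varphi_t:=(1-t)\chi^*+t\omega^*$ for $0\le t\le1$. Since $\log\rho$ and $\log\det$ are concave, $\rho(\nabla\varphi_t)\det\nabla^2\varphi_t\ge h^tf$ holds $\nu$-a.e. The map $\nabla\varphi_t$ is injective on the set where $\nabla^2\varphi_t$ exists and is positive definite. The area formula therefore gives
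\[
\int\zeta\,d\rho\ge\int\zeta(\nabla\varphi_t)\,h^t\,d\nu=\int\zeta\big((1-t)x+tS(x)\big)\,h(T(x))^t\,d\rho(x).
\]
Equality holds at $t=0$. Differentiate there, using dominated convergence.
\end{proof}

The next estimate is where the martingale property is used. Its right-hand side only involves the set $\{\psi>\omega\}$, and this will allow us to localize.

\begin{proposition}\label{prop:key}
Let $\omega$ and $h$ be as in Lemma~\ref{lem:displacement}, and assume that $\omega\le\chi$. Then
\[
\int\big(\chi-\max(\psi,\omega)\big)\log h(T)\,d\rho\le\int_{\{\psi>\omega\}}e\,d\rho .
\]
\end{proposition}

\begin{proof}
Let $b:=\psi-\omega$ and $\widehat T:=\nabla\max(\psi,\omega)$. Almost everywhere, $\widehat T=\nabla\psi$ on $\{b>0\}$ and $\widehat T=\nabla\omega$ elsewhere. Apply Lemma~\ref{lem:displacement} to $\zeta:=\chi-\max(\psi,\omega)\ge0$. Since $S(x)$ is the gradient of the convex function $\omega^*$ at $T(x)$,
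\begin{equation}\label{eq:key1}
\int\zeta\log h(T)\,d\rho\le\int\ip{S-x}{\widehat T-T}\,d\rho\le\int\big[D_\omega(x,\widehat T)-D_\omega(x,T)\big]\,d\rho .
\end{equation}

Let $G:=(\omega^*-\psi^*)_+$. By \eqref{eq:identity}, $G(y)=\big(b(x)+D_\omega(x,y)-D_\psi(x,y)\big)_+$ for all $x\in K$. In particular,
\begin{equation}\label{eq:key2}
G(T(x))\le D_\omega(x,T(x))+b_+(x).
\end{equation}
We claim that
\begin{equation}\label{eq:key3}
\EE[G(Y)\mid X]\ge D_\omega(X,\widehat T(X))+b_+(X)-e(X)\one_{\{b(X)>0\}} .
\end{equation}
Where $b(X)>0$, drop the positive part in $G$ and apply Jensen's inequality to $D_\omega(X,\cdot)$. Where $b(X)\le0$, the right-hand side of \eqref{eq:key3} is zero.

Finally, $\EE\,G(Y)=\EE\,G(T(X))$. So \eqref{eq:key2} and \eqref{eq:key3} bound the last integral in \eqref{eq:key1} by $\int_{\{b>0\}}e\,d\rho$.
\end{proof}

\subsection{An obstacle problem}\label{ss:obstacle}

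We need potentials $\omega$ for which $h$ is prescribed on a small set $E$, and which agree with $\chi$ outside a set of comparable measure.

\begin{lemma}\label{lem:obstacle}
Let $E\subset K$ be a Borel set with $0<m:=\rho(E)<1/2$, and let $0<s<1$. There are a potential $\omega\le\chi$ and a set $E'\subset K\setminus E$ with $\rho(E')=m$ such that $\omega=\chi$ a.e.\ outside $E\cup E'$, and
\[
(\nabla\omega)_\#\rho=h\nu,\qquad h\circ T=1-s\one_E+s\one_{E'}\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Let $Q$ be a ball containing the support of $\nu$, and let $\widehat E:=(\nabla\chi^*)^{-1}(E)$, so that $\one_{\widehat E}\circ T=\one_E$ a.e. The measure $\beta:=(1+s-2s\one_{\widehat E})\nu$ has mass larger than one. For $w\in C(Q)$ let $w^\star(x):=\max_{y\in Q}(\ip xy-w(y))$. We minimize
\[
\int w^\star\,d\rho+\int w\,d\beta\qquad\text{over }w\in C(Q),\ w\ge\chi^* .
\]
The constraint implies $w^\star\le\chi$. Replacing $w$ by $(w^\star)^*\le w$ preserves both the constraint and $w^\star$, and makes $w$ Lipschitz with a constant depending only on $K$. Subtracting $\min_Q(w-\chi^*)$ does not increase the functional, because $\beta(Q)>1$. By the Arzel\`a--Ascoli theorem there is thus a minimizer $w$, and we may assume that $w=\omega^*$ on $Q$, where $\omega:=w^\star\le\chi$.

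Let $\nu':=(\nabla\omega)_\#\rho$ and $\Omega:=\{y\in Q: w(y)>\chi^*(y)\}$. For $g\in C(Q)$, the derivative of $t\mapsto(w+tg)^\star(x)$ at $t=0$ is $-g(\nabla\omega(x))$ wherever $\omega$ is differentiable. Minimality therefore gives
\[
\nu'\le\beta,\qquad\text{with equality on }\Omega .
\]
In particular $\nu'$ is absolutely continuous, so $\nabla\omega^*$ is the a.e.\ inverse of $\nabla\omega$. The function $w-\chi^*\ge0$ vanishes on $Q\setminus\Omega$, so $\nabla\omega^*=\nabla\chi^*$ a.e.\ on that set. Hence $\nu'=\nu$ on $Q\setminus\Omega$. Together with $\nu'\le\beta$, this forces $\nu(\widehat E\setminus\Omega)=0$. Thus
\[
\nu'=(1-s\one_{\widehat E}+s\one_{\Omega\setminus\widehat E})\,\nu,
\]
and comparing total masses gives $\nu(\Omega\setminus\widehat E)=m$.

Take $E':=T^{-1}(\Omega)\setminus E$. If $T(x)\notin\Omega$, then $\omega(x)\ge\ip x{T(x)}-\chi^*(T(x))=\chi(x)$, which completes the proof.
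\end{proof}

\subsection{One-sided estimate}\label{ss:onesided}

\begin{proposition}\label{prop:onesided}
The following hold for every spread.
\begin{enumerate}
\item[(a)] $\Var_\rho(\sqrt v)\le\int e\,d\rho$.
\item[(b)] If $\eps>0$ and $\lambda\ge1$ satisfy $e\le\eps$ a.e.\ and $\rho(v\le\eps)\ge e^{-\lambda}$, then $\rho(v\le400\,\eps\lambda^2)\ge1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replace $Y$ by $Y+Z/n$, where $Z$ is uniform on $B_1$ and independent of $(X,Y)$. This is a spread with an absolutely continuous law. Its gap is at most $e+o(1)$, and its function $v_n$ tends uniformly to $v$. The hypotheses of (b) hold for it with $\eps+o(1)$ in place of $\eps$, and both conclusions pass to the limit. So we may assume that $\nu$ is absolutely continuous.

(a) Assume $\bar v:=\int v\,d\rho>0$, since otherwise there is nothing to prove. For $\eta>0$ let $h:=(v\circ\nabla\chi^*+\eta)/(\bar v+\eta)$. Let $\omega$ be a potential of $h\nu$, with the constant chosen so that $\omega<\psi$. Proposition~\ref{prop:key} gives, as $\eta\to0$,
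\[
\int v\log(v/\bar v)\,d\rho\le\int e\,d\rho .
\]
By Jensen's inequality for the probability measure $(v/\bar v)\rho$, the left-hand side is at least
\[
-2\bar v\log\int\sqrt{v/\bar v}\,d\rho\ \ge\ \bar v-\Big(\int\sqrt v\,d\rho\Big)^2=\Var_\rho(\sqrt v).
\]

(b) Let $I(M):=\int(M-v)_+\,d\rho$. Take $M\ge2\eps$ such that $E:=\{v<M\}$ has measure $m<1/2$. Let $\omega$ and $E'$ be given by Lemma~\ref{lem:obstacle} with $s:=\sqrt{\eps/M}$, and apply Proposition~\ref{prop:key} to $\omega-M$. The function
\[
\chi-\max(\psi,\omega-M)=\min(v,\,M+\chi-\omega)
\]
equals $v$ on $E$ and is at least $M$ on $E'$. The set $\{\psi>\omega-M\}=\{v<M+\chi-\omega\}$ is contained in $E\cup E'$ up to a null set. Since $\int_Ev\,d\rho=Mm-I(M)$, we obtain
\[
(Mm-I(M))\log(1-s)+Mm\log(1+s)\le2\eps m .
\]
As $s^2\le1/2$, this gives $sI(M)\le2\eps m+2s^2Mm=4\eps m$. Since $I'(M)=m$ for a.e.\ $M$,
\begin{equation}\label{eq:ode}
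I(M)\le4\sqrt{\eps M}\,I'(M).
\end{equation}

Suppose that $\rho(v<n^2\eps)<1/2$ for $n:=20\lambda$. Integrate \eqref{eq:ode} from $2\eps$ to $n^2\eps$, and use $I(2\eps)\ge\eps e^{-\lambda}$ and $I(n^2\eps)\le n^2\eps$. This yields
\[
\frac{n-\sqrt2}2\le\lambda+2\log n\le3\lambda+4,
\]
which is false for $\lambda\ge1$.
\end{proof}

\subsection{Proof of the transport estimate}\label{ss:proofot}

\begin{proof}[Proof of Theorem~\ref{thm:ot}]
Consider the spread in which $Y=y_i$ with probability $\pi_i(\nabla\psi(X))$, conditionally on $X$. The law of $Y$ is the lumped measure, and $e\le\eps$. Both $\psi$ and $\chi$ are $R$-Lipschitz. Put
\[
u_i:=\psi^*(y_i)-\chi^*(y_i),\qquad m(t):=\sum_{u_i>t}\nu_i .
\]

\emph{Step 1: nodal values.} We claim that for all $t$,
\begin{equation}\label{eq:tails}
\tfrac12\,m(t+2\kappa\eps)\le\rho(v>t)\le m(t).
\end{equation}
By \eqref{eq:identity}, $u_i=v(x)+D_\psi(x,y_i)-D_\chi(x,y_i)$ for all $x\in K$. Hence $v\le u_i$ a.e.\ on $\{T=y_i\}$, which gives the upper bound. Next, $\pi_i(\nabla\psi(x))D_\psi(x,y_i)\le e(x)\le\eps$, so
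\[
\EE\big[D_\psi(X,y_i)\one_{\{Y=y_i\}}\big]\le\eps\,\mu(\pi_i>0)\le\kappa\eps\nu_i .
\]
By Markov's inequality,
\begin{equation}\label{eq:markov}
\PP\big(Y=y_i,\ D_\psi(X,y_i)\le2\kappa\eps\big)\ge\nu_i/2 .
\end{equation}
These events are disjoint, and $v(X)\ge u_i-2\kappa\eps$ on the $i$-th one. This gives the lower bound.

\emph{Step 2: comparison with a partial lumping.} Fix $t\ge0$ and let
\[
E:=\{x\in K:\ \pi_i(\nabla\psi(x))>0\text{ for some $i$ with }u_i>t\},\qquad\text{so that}\quad\rho(E)\le\kappa\,m(t).
\]
Define $Y':=Y$ if $X\in E$, and $Y':=\nabla\psi(X)$ otherwise. Then $(X,Y')$ is a spread with gap $e\one_E$. Let $\chi'$ be its potential, with $v':=\chi'-\psi$ of minimum zero. We claim that
\begin{equation}\label{eq:comparison}
v\le t+v'\quad\text{on }K .
\end{equation}
Let $G:=((\chi')^*-\chi^*-t)_+$. Since $\chi'\ge\psi$, we have $G(y_i)\le(u_i-t)_+$. Hence $G(Y)=0$ when $X\notin E$, and so $G(Y)\le G(Y')$ almost surely. It follows that
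\[
\int G(\nabla\chi)\,d\rho\le\int G(\nabla\chi')\,d\rho .
\]
On the other hand, with $p:=\chi-\chi'-t$, identity \eqref{eq:identity} gives a.e.
\[
G(\nabla\chi)=\big(p+D_{\chi'}(x,\nabla\chi)\big)_+,\qquad G(\nabla\chi')\le p_+ .
\]
Therefore $D_{\chi'}(x,\nabla\chi(x))=0$, that is $\nabla\chi=\nabla\chi'$, a.e.\ on $\{p>0\}$. The Lipschitz function $p_+$ is thus constant on $K$. It vanishes at a minimum point of $v$, and \eqref{eq:comparison} follows.

\emph{Step 3: iteration.} Let $\sigma:=400\eps\lambda^2+8\kappa\eps$. The function $v'$ is $2R$-Lipschitz, so $\rho(v'\le\eps)\ge e^{-\lambda}$. Proposition~\ref{prop:onesided}(b) gives $\rho(v'\le\sigma)\ge1/2$. Writing the variance as a double integral and using part (a), we get
\[
\frac\sigma2\,\rho(v'>4\sigma)\le\Var_\rho(\sqrt{v'})\le\eps\rho(E)\le\kappa\eps\,m(t).
\]
Hence $\rho(v'>4\sigma)\le m(t)/4$. By \eqref{eq:tails} and \eqref{eq:comparison},
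\[
m(t+5\sigma)\le2\rho(v>t+4\sigma)\le m(t)/2 .
\]
Thus $\rho(v>5k\sigma)\le2^{-k}$ for all integers $k\ge0$. But $\rho(v\ge\max v-\eps)\ge e^{-\lambda}$, because $v$ is $2R$-Lipschitz. Taking $k=\lceil2\lambda\rceil$ gives $\max v\le\eps+15\lambda\sigma$.
\end{proof}

\begin{remark}
Some dependence on $\kappa$ is necessary when $d\ge2$. Let $\rho$ be uniform on $B_1$ and $\psi=0$. Lump $\mu=\delta_0$ onto $0$ and two opposite unit vectors $\pm w$, with weights $1-\eps$, $\eps/2$, $\eps/2$. The interpolation error is $\eps$, while $\chi(x)=(|\ip xw|-1+t)_+$ with $t$ of order $\eps^{2/(d+1)}$.
\end{remark}

\section{Error estimate for the MMP}\label{sec:mmp}

In the MMP the source $e^{-\psi}$ changes with the solution. We first freeze it and apply Theorem~\ref{thm:ot}. The resulting function solves a semidiscrete MMP whose weights carry small relative errors. Subsection~\ref{ss:weights} bounds the effect of such errors, and Subsections~\ref{ss:ball} and~\ref{ss:proofmain} combine the two estimates.

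We use two results from \cite{BR}. The first is their growth estimate \cite[Proposition~3.5]{BR}: some translate of $\psi_\mu$ is at least $c|x|-C$. This locates the barycenter of $e^{-\psi_\mu}$. Together with the Lipschitz bound and $\int e^{-\psi_\mu}=1$, it gives
\begin{equation}\label{eq:growth}
c|x|-C\le\psi_\mu(x)\le R|x|+C,\qquad\mu\in\cP(r,R).
\end{equation}
The second concerns $\cI(\varphi):=-\log\int_{\RR^d}e^{-\varphi^*}$, with the usual Legendre transform. By \cite[Proposition~3.2]{BR}, for $\nu,\tilde\nu\in\cP(r,R)$ there is $a\in\RR^d$ such that
\[
\|e^{-\psi_\nu}-e^{-\psi_{\tilde\nu}(\cdot-a)}\|_{L^1}^2\lesssim\frac{\cI(\varphi_\nu)+\cI(\varphi_{\tilde\nu})}2-\cI\Big(\frac{\varphi_\nu+\varphi_{\tilde\nu}}2\Big).
\]
Moreover, $\varphi_\nu$ minimizes $\int\varphi\,d\nu+\cI(\varphi)$, and likewise for $\tilde\nu$ \cite[Proposition~2.1]{BR}. When the two measures have the same finite support, testing both minimality properties against the midpoint gives
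\begin{equation}\label{eq:pl}
\|e^{-\psi_\nu}-e^{-\psi_{\tilde\nu}(\cdot-a)}\|_{L^1}^2\lesssim\int(\varphi_{\tilde\nu}-\varphi_\nu)\,d(\nu-\tilde\nu).
\end{equation}

\subsection{Perturbation of the weights}\label{ss:weights}

\begin{proposition}\label{prop:weights}
Let $\nu,\tilde\nu\in\cP(r,R)$ have the same finite support $\{y_i\}$, with weights satisfying $|\log(\tilde\nu_i/\nu_i)|\le\delta$. Then
\[
|\psi_\nu(x)-\psi_{\tilde\nu}(x)|\lesssim\delta\,(1+|x|),\qquad x\in\RR^d .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:growth} we may assume that $\delta$ is small and positive. Let $\psi:=\psi_\nu$ and $\tilde\psi:=\psi_{\tilde\nu}(\cdot-a)$, with $a$ as in \eqref{eq:pl}. Write
\[
\psi=\max_i(\ip\cdot{y_i}-\Phi_i),\qquad\tilde\psi=\max_i(\ip\cdot{y_i}-\tilde\Phi_i),\qquad u_i:=\tilde\Phi_i-\Phi_i .
\]
Let $V_i$ and $\tilde V_i$ be the Laguerre cells, on which the $i$-th term attains the maximum. By \eqref{eq:growth},
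\[
\int|\varphi_\nu|\,d\nu\le\int(R|x|+|\psi|)e^{-\psi}dx\lesssim1,
\]
and the same holds for $\tilde\nu$. Since both measures are centered, \eqref{eq:pl} reads
\begin{equation}\label{eq:Delta}
\Delta^2\lesssim\sum_iu_i(\nu_i-\tilde\nu_i)\lesssim\delta,\qquad\text{where }\Delta:=\|e^{-\psi}-e^{-\tilde\psi}\|_{L^1} .
\end{equation}
In particular $\Delta\le1$, and then $|a|\lesssim1$ by \eqref{eq:growth}. So $\tilde\psi$ also satisfies \eqref{eq:growth}. Since $\Phi_i\ge-\psi(0)$ and $\tilde\Phi_i\ge-\tilde\psi(0)$, there is $A\lesssim1$ with $\Phi_i+A\ge2$ and $\tilde\Phi_i+A\ge2$ for all $i$. Set
\[
s:=\max_i\frac{u_i}{\Phi_i+A},\qquad\tilde s:=\max_i\frac{-u_i}{\tilde\Phi_i+A}.
\]

We claim that $s\ge\delta$ implies $\min(s,1)\lesssim\Delta$. Let $Z_i$ be the convex set of those $\xi\in B_{1/(2R)}$ for which the index $i$ maximizes $u_j-s\Phi_j+s\ip\xi{y_j}$. This maximum is at least $s(A-1/2)$. Hence, whenever $Z_i\ne\emptyset$,
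\[
u_i\ge s(\Phi_i+A-1)\ge s .
\]
For $x\in\tilde V_i$ and $\xi\in Z_i$, adding the defining inequalities gives $\ip{x+s\xi}{y_j-y_i}\le(1+s)(\Phi_j-\Phi_i)$ for all $j$. That is,
\[
\frac1{1+s}\,\tilde V_i+\frac s{1+s}\,Z_i\subset V_i .
\]
The measure $\gamma:=e^{\Phi_i-\ip x{y_i}}dx$ satisfies $\gamma(V_i)=\nu_i$ and $\gamma(\tilde V_i)=e^{-u_i}\tilde\nu_i$. By the Pr\'ekopa--Leindler inequality, $\nu_i^{1+s}\ge e^{-u_i}\tilde\nu_i\,\gamma(Z_i)^s$. Since $u_i+\delta\le s(\Phi_i+A+1)$, we deduce that $\gamma(Z_i)\le e^{\Phi_i+A+1}\nu_i$, and so $|Z_i|\le e^{A+3/2}\nu_i$. The sets $Z_i$ cover $B_{1/(2R)}$, whence $\sum_{u_i\ge s}\nu_i\gtrsim1$. Finally, $\psi\ge\tilde\psi+u_i$ on $\tilde V_i$, so
\[
\Delta\ge(1-e^{-s})\sum_{u_i\ge s}\tilde\nu_i\gtrsim\min(s,1).
\]
This proves the claim. By symmetry it also holds for $\tilde s$.

Let $S:=\max(s,\tilde s)\ge0$. The claim and \eqref{eq:Delta} show that $S<1$ when $\delta$ is small, and then $S\lesssim\delta+\Delta$. Since $|u_i|\le S(\Phi_i+\tilde\Phi_i+2A)$, the first inequality in \eqref{eq:Delta} gives $\Delta^2\lesssim\delta S$. Therefore $S\lesssim\delta$.

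For $x\in V_i$ we have $\Phi_i=\ip x{y_i}-\psi(x)\le R|x|+C$, and so $\psi(x)-\tilde\psi(x)\le u_i\lesssim\delta(1+|x|)$. The opposite inequality is symmetric. It follows that $|a|=|\int x(e^{-\tilde\psi}-e^{-\psi})\,dx|\lesssim\delta$. We conclude because $\psi_{\tilde\nu}$ is $R$-Lipschitz.
\end{proof}

\subsection{Error estimate on a ball}\label{ss:ball}

For $L>0$ let $\varphi_\mu^L(y):=\max_{x\in B_L}(\ip xy-\psi_\mu(x))$. This function is finite everywhere, so the next result allows nodes outside the convex hull of the support of $\mu$.

\begin{proposition}\label{prop:ball}
There is $C_0=C_0(d,r,R)$ with the following property. Let $\mu\in\cP(r,R)$, consider a lumping with nodes in $B_R$, and let $0<\eps\le1$ and $L\ge C_0\log(2/(\eps\nu_{\min}))$. If $\Pi\varphi_\mu^L-\varphi_\mu^L\le\eps$ at $\nabla\psi_\mu(x)$ for a.e.\ $x\in B_L$, then
\[
\|\psi_\mu-\psi_\nu\|_{L^\infty(B_L)}\lesssim\kappa\,\eps L^4 .
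\]
\end{proposition}

\begin{proof}
With $c,C$ as in \eqref{eq:growth}, choose $C_0$ so large that
\begin{equation}\label{eq:tail}
cL\ge4C+4,\qquad L\ge1,\qquad\int_{|x|>L}(1+|x|)\,e^{C+1-c|x|/2}\,dx\le\frac{\eps\nu_{\min}}4 .
\end{equation}
Let $K:=B_L$ and $\rho:=Z^{-1}e^{-\psi_\mu}\one_K$, where $Z$ normalizes the mass. The measure $Z(\nabla\psi_\mu)_\#\rho$ is at most $\mu$, and the missing mass is at most $\eps\nu_{\min}/4$. So the functions $\pi_i$ also define a lumping of $(\nabla\psi_\mu)_\#\rho$. Its overlap is at most $2\kappa$, and its weights satisfy $(1-\eps/4)\nu_i\le Z\nu_i'\le\nu_i$.

By \eqref{eq:growth}, $\rho(B(x,\eps/(2R)))\gtrsim\eps^de^{-RL}$ for $x\in K$. Thus Theorem~\ref{thm:ot} applies with $\lambda\lesssim L$. It gives a potential $\chi$ from $\rho$ to $\sum_i\nu_i'\delta_{y_i}$ such that
\[
|\chi-\psi_\mu|\le\delta\quad\text{on }K,\qquad\text{where }\eps\le\delta\lesssim\kappa\eps L^3 .
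\]
If $\delta$ exceeds a small constant, the proposition follows from \eqref{eq:growth}. Assume that it does not.

On $K$ we have $\chi=\max_i(\ip\cdot{y_i}-\chi^*(y_i))$. Extend $\chi$ to $\RR^d$ by this formula. Since $|\chi(0)|\le C+1$ and $\chi\ge cL-C-1$ on $\partial K$, convexity and \eqref{eq:tail} give $\chi(x)\ge c|x|/2-C-1$ outside $K$. Using \eqref{eq:tail} again,
\[
\mm(\chi)(\{y_i\})=(1+O(\delta))\,\nu_i,\qquad\Big|\int xe^{-\chi}dx\Big|\lesssim\delta .
\]
Add a constant of size $O(\delta)$ to $\chi$ so that $\tilde\nu:=\mm(\chi)$ is a probability measure. It is centered, being the moment measure of a finite convex function, and so it belongs to $\cP(r/2,R)$. By uniqueness, $\chi=\psi_{\tilde\nu}(\cdot-a)$ with $|a|\lesssim\delta$. Hence $|\psi_\mu-\psi_{\tilde\nu}|\lesssim\delta$ on $K$. Proposition~\ref{prop:weights} gives $|\psi_\nu-\psi_{\tilde\nu}|\lesssim\delta L$ on $K$, which concludes the proof.
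\end{proof}

\subsection{Proof of the main estimate}\label{ss:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L:=C_0\log(2/(\eps\nu_{\min}))$. We have $\varphi_\mu^L\le\varphi_\mu$, with equality at $\nabla\psi_\mu(x)$ for $x\in B_L$. So Proposition~\ref{prop:ball} applies. By \eqref{eq:growth} and \eqref{eq:tail}, every Laguerre cell of $\psi_\nu$ meets $B_L$. Hence $\varphi_\nu(y_i)=\varphi_\nu^L(y_i)$, and
\[
|\varphi_\nu(y_i)-\varphi_\mu^L(y_i)|\lesssim\kappa\eps L^4 .
\]

Now repeat the proof of \eqref{eq:markov}, with $X$ of density $e^{-\psi_\mu}$ on $\RR^d$ and with $\psi_\mu(x)+\varphi_\mu(y)-\ip xy$ in place of $D_\psi$. Since $\PP(X\notin B_L)<\nu_i/2$, there is $x\in B_L$ with $\psi_\mu(x)+\varphi_\mu(y_i)-\ip x{y_i}\le2\kappa\eps$. Thus $0\le\varphi_\mu(y_i)-\varphi_\mu^L(y_i)\le2\kappa\eps$.

Consequently $\psi_\nu=\max_i(\ip\cdot{y_i}-\varphi_\nu(y_i))$ is uniformly within $O(\kappa\eps L^4)$ of
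\[
\hat\psi:=\max_i(\ip\cdot{y_i}-\varphi_\mu(y_i))\le\psi_\mu .
\]
For a.e.\ $x$, with $y=\nabla\psi_\mu(x)$, averaging the terms of this maximum with the weights $\pi_i(y)$ gives $\hat\psi(x)\ge\ip xy-\Pi\varphi_\mu(y)\ge\psi_\mu(x)-\eps$. This proves \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:lower}
Let $P$ be the convex hull of the nodes, and assume that it is also the convex hull of the support of $\mu$. Let $\hat\varphi:=\hat\psi^*$ be the convex piecewise linear interpolant of $\varphi_\mu$; this is $\Pi\varphi_\mu$ for the best triangulation. Let $\psi$ be any maximum of affine functions with slopes $y_i$, and let $\eta:=\|\psi-\psi_\mu\|_{L^\infty(\RR^d)}$. The Legendre transform of $\psi$ is within $\eta$ of $\varphi_\mu$ on $P$, and it is the convex envelope of its nodal values. So it lies between $\hat\varphi-\eta$ and $\varphi_\mu+\eta$. Therefore $\eta\ge\frac12\|\hat\varphi-\varphi_\mu\|_{L^\infty(P)}$.
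\end{remark}

\section{Adaptive semidiscrete MMP}\label{sec:adaptive}

Subsection~\ref{ss:refine} builds a lumping from an approximate solution. Subsection~\ref{ss:algo} iterates this construction.

\subsection{Refinement step}\label{ss:refine}

Fix parameters $L\ge1$, $e^{-L}\le\tau\lesssim L$ and $0<\theta\le1/(8d)$. Let $\psi$ be an $(R+1)$-Lipschitz convex function. Define
\[
F(y):=\log\int_{B_L}\exp\frac{\ip xy-\psi(x)}\tau\,dx+\frac{|y|^2}2,
\]
together with the norms and ellipsoids
\[
\|\xi\|_z^2:=\ip{\nabla^2F(z)\xi}\xi,\qquad\mathcal E(z,t):=\{y:\|y-z\|_z\le t\}.
\]
The second and third derivatives of the first term of $F$ are the centered moments of $x/\tau$ under a log-concave law. A centered log-concave real random variable $W$ satisfies $|\EE W^3|\le2(\EE W^2)^{3/2}$ \cite{BE}. So $F$ is self-concordant, and \cite[Theorem~2.1.1]{NN} gives
\begin{equation}\label{eq:dikin}
(1-t)\|\cdot\|_z\le\|\cdot\|_y\le(1-t)^{-1}\|\cdot\|_z\qquad\text{for }y\in\mathcal E(z,t),\ t<1 .
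\end{equation}
Moreover $|\xi|\le\|\xi\|_z\lesssim(L/\tau)|\xi|$, and $|\nabla F|\lesssim L/\tau$ on $B_{R+1}$.

Choose a maximal family $z_1,\dots,z_J\in B_R$ for which the sets $\mathcal E(z_j,\theta/4)$ are disjoint. By maximality and \eqref{eq:dikin}, the sets $\mathcal E(z_j,\theta)$ cover $B_R$. Partition $B_R$ into Borel sets $Q_j$ with
\[
\mathcal E(z_j,\theta/4)\cap B_R\subset Q_j\subset\mathcal E(z_j,\theta).
\]
Let $a_{j1},\dots,a_{jd}$ be an orthonormal basis for $\|\cdot\|_{z_j}$. Define nodes and functions by
\begin{equation}\label{eq:nodes}
y_{jk}^\pm:=z_j\pm2d\theta\,a_{jk},\qquad
\pi_{jk}^\pm\Big(z_j+\theta\sum_lt_la_{jl}\Big):=\frac1{2d}\Big(1\pm\frac{t_k}2\Big)\quad\text{on }Q_j,
\end{equation}
and $\pi_{jk}^\pm:=0$ outside $Q_j$. If some nodes coincide, add the corresponding functions.

\begin{lemma}\label{lem:refine}
Let $\mu'$ be a probability measure on $B_R$ that is at least $\eta>0$ times the uniform one. Then \eqref{eq:nodes} is a lumping of $\mu'$ with nodes in $B_{R+1}$, and
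\[
N\lesssim\theta^{-d}(L/\tau)^{d/2},\qquad\kappa\le4d,\qquad\nu_{\min}\gtrsim\eta\,(\theta\tau/L)^d .
\]
If $|\psi-\psi_{\mu'}|\le\tau$ on $B_L$, then $\Pi\varphi_{\mu'}^L-\varphi_{\mu'}^L\lesssim\theta\tau L$ on $B_R$.
\end{lemma}

\begin{proof}
The two identities of Definition~\ref{def:lumping} follow from \eqref{eq:nodes}. On $Q_j$ we have $|t_k|\le1$, so $\pi_{jk}^\pm\ge1/(4d)$ there. Since $|Q_j|\gtrsim(\theta\tau/L)^d$, this gives the bounds on $\kappa$ and $\nu_{\min}$.

By \eqref{eq:dikin}, the integral of $\sqrt{\det\nabla^2F}$ over each $\mathcal E(z_j,\theta/4)$ is $\gtrsim\theta^d$. These sets are disjoint and lie in $B_{R+1}$. By the Cauchy--Schwarz inequality,
\[
J\theta^d\lesssim\int_{B_{R+1}}\sqrt{\det\nabla^2F}\,dy\le\big(|B_{R+1}|\,|\nabla F(B_{R+1})|\big)^{1/2}\lesssim(L/\tau)^{d/2}.
\]
This bounds $N\le2dJ$.

Let $F_0:=F-|\cdot|^2/2$ and $y\in B_{R+1}$. The function $\ip\cdot y-\psi$ is $2(R+1)$-Lipschitz. So it is within $O(\tau)$ of its maximum over $B_L$ on a subset of measure $\gtrsim e^{-dL}$. As $|\psi-\psi_{\mu'}|\le\tau$ on $B_L$, we get
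\[
|\tau F_0(y)-\varphi_{\mu'}^L(y)|\lesssim\tau L .
\]
By \eqref{eq:dikin}, $F$ is within $1/2$ of its tangent plane at $z_j$ on $\mathcal E(z_j,1/2)$. The same holds for $F_0$, because $F_0$ and $F-F_0$ are both convex. So on this ellipsoid, $\varphi_{\mu'}^L$ is the sum of an affine function and a convex function $g$ with $|g|\lesssim\tau L$. By convexity, $g$ is $O(\tau L)$-Lipschitz for $\|\cdot\|_{z_j}$ on $\mathcal E(z_j,1/4)$. Its oscillation on $\mathcal E(z_j,2d\theta)$ is therefore $O(\theta\tau L)$. That set contains $Q_j$ and the nodes $y_{jk}^\pm$, and $\Pi$ reproduces affine functions. The last assertion follows.
\end{proof}

\subsection{The algorithm and its convergence}\label{ss:algo}

The constants $C_1,C_2,C_3,c_1$ below depend only on $d,r,R$ and are fixed in the proof.

\begin{algorithm}\label{algo}
Given $\mu\in\cP(r,R)$ and $\delta$, let $\ell:=\log(1/\delta)$, $\eta:=\delta^{C_1}$, $L:=C_2\ell$ and $\theta:=c_1L^{-5}$. Let $\mu'$ be $(1-\eta)\mu$ plus $\eta$ times the uniform probability measure on $B_R$. Start from $\psi:=0$ and $\tau:=C_3L$. While $\tau>\delta$:
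\begin{enumerate}
\item build the lumping \eqref{eq:nodes} of $\mu'$ from $\psi,\tau,\theta,L$, and let $\nu$ be the lumped measure;
\item solve the semidiscrete MMP for $\nu$;
\item replace $\psi$ by $\psi_\nu$ and $\tau$ by $\tau/2$.
\end{enumerate}
Return $\psi$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
We take $C_1\ge1$, so that $\mu'$ and all the lumped measures belong to $\cP(r/2,R+1)$. By \eqref{eq:growth}, there is $C_4\ge1$ such that, for every measure in this class, the density of the solution has supremum and integral $O(\delta)$ outside $B_{C_4\ell}$. It is therefore enough to prove that $|\psi_\mu-\psi|\lesssim\delta$ on $B_{C_4\ell}$ for the returned function $\psi$.

\emph{Step 1: from $\mu$ to $\mu'$.} Since $W_1(\mu,\mu')\le2R\eta$, the stability theorem \cite[Theorem~1.3]{BR} gives $a\in\RR^d$ with
\[
\|e^{-\psi_\mu}-e^{-\psi_{\mu'}(\cdot-a)}\|_{L^1}\lesssim\big(\eta\log(1+1/\eta)\big)^{1/2}\lesssim\eta^{1/3}.
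\]
For $C_1$ large this norm is at most $1$, so $|a|\lesssim1$. Comparing barycenters with the Cauchy--Schwarz inequality then gives $|a|\lesssim\eta^{1/6}$. Both densities are $O(1)$-Lipschitz, and hence
\[
\|e^{-\psi_\mu}-e^{-\psi_{\mu'}}\|_{L^\infty}\lesssim\eta^{1/(3d+3)} .
\]
On $B_{C_4\ell}$ they are both $\gtrsim\delta^{RC_4}$. We fix $C_1$ so large that $|\psi_\mu-\psi_{\mu'}|\lesssim\delta$ on this ball.

\emph{Step 2: the loop.} We take $C_2\ge C_4$ with $L\ge1$, and show that the inequality
\begin{equation}\label{eq:invariant}
\|\psi-\psi_{\mu'}\|_{L^\infty(B_L)}\le\tau
\end{equation}
is preserved. It holds initially by \eqref{eq:growth}, for a suitable $C_3\ge1$.

Assume \eqref{eq:invariant} with $\tau>\delta$. By Lemma~\ref{lem:refine}, the interpolation error of $\varphi_{\mu'}^L$ is at most $\eps:=C\theta\tau L$. Provided that it applies, Proposition~\ref{prop:ball} gives
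\[
\|\psi_\nu-\psi_{\mu'}\|_{L^\infty(B_L)}\lesssim\theta\tau L^5=c_1\tau,
\]
with a constant independent of $c_1$ and $C_2$. Fix $c_1\le1/(8d)$ so small that this error is at most $\tau/2$, and that $\eps\le1$.

It remains to check the condition on $L$ in Proposition~\ref{prop:ball}. By Lemma~\ref{lem:refine},
\[
\log\frac2{\eps\nu_{\min}}\lesssim\ell+\log L,
\]
with a constant that depends on $C_1$ and $c_1$ but not on $C_2$. So the condition holds once $C_2$ is large enough. This proves that \eqref{eq:invariant} is preserved.

The loop stops after $O(\ell)$ iterations, with $\tau\le\delta$. Together with Step~1, this gives the error bound. At each iteration, $N\lesssim\theta^{-d}(L/\delta)^{d/2}\lesssim\delta^{-d/2}\ell^{11d/2}$.
\end{proof}

\begin{remark}
In the K\"ahler setting $\psi_\mu$ is smooth \cite{BB}, and the metric is given by $\nabla^2\psi_\mu$. Convolve $\psi_\nu$ at scale $t$ with a smooth compactly supported kernel of mass one whose moments of orders $1,\dots,k-1$ vanish. On a fixed ball, the Hessian of the result differs from $\nabla^2\psi_\mu$ by $O(\delta t^{-2}+t^k)$, with a constant that now depends on $\mu$, $k$ and the ball. Since $k$ is arbitrary, the metric itself is recovered locally at the rate $N^{-\alpha}$ for every $\alpha<2/d$.
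\end{remark}

\section{Comparison with numerical experiments}\label{sec:tests}

Test cases 3--5 of \cite{BR} are planar. They use the hat functions of a triangulation and the uniform measure on a square or a triangle, so $\kappa=3$. In each case, up to a constant, $\varphi_\mu$ is a sum of terms $q\log q$, where $q$ runs over the affine functions defining the edges. On every triangle of the mesh, each $q$ takes only two values at the vertices. So $\Pi\varphi_\mu$ is a sum of one-dimensional interpolants.

\paragraph{Test cases 3 and 4.}
The mesh is uniform, with size $h$ of order $N^{-1/2}$. The interpolation error of $t\log t$ is at most $h/e$, with equality on $[0,h]$. Theorem~\ref{thm:main} and Remark~\ref{rem:lower}, applied on an edge of the polygon, give
\[
N^{-1/2}\lesssim\|\psi_\mu-\psi_\nu\|_{L^\infty(\RR^2)}\lesssim N^{-1/2}\log^4N .
\]
This agrees with the experiments, and shows that no choice of weights on these nodes can improve the rate.

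\paragraph{Test case 5.}
The mesh is the product of two copies of a subdivision of $[-1,1]$ into $n$ intervals, obtained by repeatedly bisecting an interval with the largest interpolation error. A dyadic interval of length $l$ at distance $b$ from $\{-1,1\}$ has an error of order $l^2/(b+l)$. The number of dyadic intervals with error at least $\eps$ is therefore
\[
\lesssim\sum_{l\text{ dyadic}}\min(l/\eps,\,1/l)\lesssim\eps^{-1/2}.
\]
Every bisected interval has an error at least the final maximal error. So the latter is of order $n^{-2}$, and all lengths are $\gtrsim n^{-2}$. Since $N=(n+1)^2$, Theorem~\ref{thm:main} gives
\[
\|\psi_\mu-\psi_\nu\|_{L^\infty(\RR^2)}\lesssim N^{-1}\log^4N,
\]
which is again the observed rate up to the logarithm. Theorem~\ref{thm:adaptive} reaches this rate, up to logarithms and in the norms stated there, with neither the exact solution nor the product structure.

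Test cases 1 and 2 use equal weights that are not constructed by lumping, and we do not treat them.

\end{document}
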